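# Z′ Mass and Coupling Determinations at a Single Collider Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The established way to separate the mass of an indirectly observed $Z'$ from its couplings is to combine fermion-pair data from several energies. We derive an upper bound on the information that any such scan of the annihilation channels can provide. We then show that a run at one energy exceeds this bound once $t$-channel exchange is used. With an 80% polarized electron beam, and the luminosity shared equally between $e^+e^-$ and $e^-e^-$, five simple event sums give at least 6.9 times the information of the best leptonic scan with a perfect detector. This holds for all generation-independent lepton couplings at leading order in $s/M_{Z'}^2$. For a perfect detector we also give a bound valid to all orders. Finally, we solve the leading-order problem of choosing the run energies: two always suffice, and a simple criterion decides when one is optimal. All results refer to the Fisher information in the Born approximation.

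## 1 Introduction

A new neutral gauge boson, $Z'$, would be direct evidence that the gauge group of nature is larger than that of the Standard Model (SM). The LHC excludes canonical $Z'$ bosons below about 5 TeV, so a future lepton collider will probably see one only through its virtual effects. The reach of such searches is large, up to 120 TeV at a 10 TeV muon collider [1]. However, the leading effect measures only the ratios of the couplings to the mass $M$. Identifying the gauge group requires the two separately.

Rizzo [2,3] argued that this separation is impossible at a single energy, and showed that it can be made by combining data at 0.5, 0.75 and 1 TeV. His examples suggested that at least three energies are needed. He left open how many are best and how the luminosity should be shared. Riemann [4] also concluded that a scan is essential, and related uses of the energy dependence are discussed in Refs. [5,6]. The analyses of Refs. [3,4] both drop $t$-channel exchange in Bhabha scattering.

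That exchange has been used for other purposes. Cuypers [7] showed the value of Bhabha and Møller scattering for $Z'$ searches. Bhatt *et al.* [1] include it, but extract $M$ with the couplings fixed to those of a chosen model. The work closest to ours is that of Fuks *et al.* [8], who separate dimension-8 from dimension-6 operators in numerical fits to Bhabha scattering. The sensitivity of this process to the subleading term is therefore not new. To our knowledge, the bound on all scans, the demonstration that one energy exceeds it, and the solution of the run-plan problem are new.

As in Refs. [2,3], we take a single $Z'$ with generation-independent lepton couplings and neglect $Z$–$Z'$ mixing. Fermion masses and boson widths are also neglected. The couplings are otherwise arbitrary. For illustration we use (*i*) the $E_6$ models $\chi$, $\psi$, $\eta$ and $I$, (*ii*) the Sequential Standard Model (SSM), and (*iii*) the Left-Right Model (LRM) with equal left and right gauge couplings.

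## 2 Below The Z′ Peak

Let $g_L,g_R$ be the $Z'$ couplings to charged leptons, and define

$$
\epsilon=\frac{s}{M^2},\qquad c_{ij}=\epsilon\, g_ig_j,\qquad g^2=\frac{g_L^2+g_R^2}{2},\qquad c=\epsilon g^2,\qquad r=\frac{g_Lg_R}{g^2}\in[-1,1].
$$

The unknowns are $\epsilon$ and the contact strengths $c_{ij}$, together with their analogues for quarks.

Put $z=-t/s$ and $y=1-z$. Each helicity configuration has $d\sigma/dz=A^2/(4\pi s)$. The amplitude $A$ is built from

$$
G_{ij}(q^2)=\sum_{V=\gamma,Z,Z'}g_i^Vg_j^V\,\frac{q^2}{q^2-M_V^2}.
$$

Up to an overall sign in each process, the $Z'$ part of $A$ is $c_{ij}\,a(z,\epsilon)$. Table 1 lists these functions in terms of

$$
p=\frac1{1-\epsilon},\qquad \tau=\frac1{1+\epsilon z},\qquad \bar\tau=\frac1{1+\epsilon y}.
$$

We write $b=\partial a/\partial\epsilon$.

**Table 1.** Helicity amplitudes. Each line also has a mirror image under $L\leftrightarrow R$. The range is $0\le z\le1$, except for the Møller $+$ amplitude, where it is $0\le z\le\frac12$.

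| Process | Sector | $A$ | $a$ | $b$ at $\epsilon=0$ |
|---|---|---|---|---|
| annihilation | $+$ | $yG_{LL}(s)$ | $yp$ | $y$ |
| annihilation | $\times$ | $zG_{LR}(s)$ | $zp$ | $z$ |
| Bhabha | $+$ | $y[G_{LL}(s)-G_{LL}(t)/z]$ | $y(p+\tau)$ | $y^2$ |
| Bhabha | $\times$ | $zG_{LR}(s)$ | $zp$ | $z$ |
| Bhabha | $\times$ | $-G_{LR}(t)/z$ | $\tau$ | $-z$ |
| Møller | $+$ | $G_{LL}(t)/z+G_{LL}(u)/y$ | $\tau+\bar\tau$ | $-1$ |
| Møller | $\times$ | $yG_{LR}(t)/z$ | $y\tau$ | $-yz$ |

We assume throughout that the luminosity $\mathcal L$ is shared equally among the sign combinations of the beam polarizations.

For Poisson counts with means $\nu_m$, the Fisher information along a variation of the parameters is $I=\sum_m(\delta\nu_m)^2/\nu_m$. Any $\nu_m$ is a sum of squared moduli $\sum_l|T_{ml}|^2$, with $T_{ml}$ linear in the amplitudes. The Cauchy–Schwarz inequality gives $(\delta\nu_m)^2/\nu_m\le4\sum_l|\delta T_{ml}|^2$. So $I$ is at most four times the event number computed with $\delta A$ in place of $A$:

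$$
I\le N\cdot\frac12\sum_{\rm hel}\int dz\,(\delta A)^2,\qquad N=\frac{\mathcal L}{2\pi s}.\tag{1}
$$

This is a form of the quantum information bound [9]; see Ref. [10] for a recent collider application. The right side does not involve the SM amplitudes. Equality holds for a *perfect detector*, meaning full acceptance and resolution of all initial and final helicities.

Let $J$ be the minimum of $I$ over all shifts of the contact strengths at $\delta\epsilon=1$. Then $1/J$ is the asymptotic variance of $\epsilon$ when the couplings are unknown. We write

$$
J=Nc^2v,\qquad \frac{\delta M}{M}=\frac{1}{2g^2\epsilon^2\sqrt{Nv}}.\tag{2}
$$

The number $v$ is our figure of merit. Multiplying it by some factor is equivalent to multiplying the luminosity by that factor.

The same number controls the couplings, $g_i^2=c_{ii}/\epsilon$. For couplings that are not accidentally small, the fractional errors on the $c_{ij}$ are smaller than that on $\epsilon$ by a factor of order $\epsilon$. Hence $\delta g_i/g_i=\delta M/M$ at leading order.

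## 3 Energy Scans

From now on $\sqrt s$ is the highest available energy. A run plan is a probability measure $\xi$ on $[0,1]$, giving the fraction of the running time spent at squared energy $xs$. The luminosity collected there is $\mathcal L x^k\,d\xi$, with $k\ge0$. A fixed total luminosity, as in Ref. [3], is $k=0$. The usual scalings are $k=\frac12$ for a linear collider [11] and $k=1$ for a muon collider [1]. In such a run one makes the replacements $c_{ij}\to xc_{ij}$, $\epsilon\to x\epsilon$ and $N\to Nx^{k-1}d\xi$.

### A bound on all annihilation scans

Following Refs. [3,4], count all three charged leptons as annihilation channels. Include each quark flavor with efficiency $\eta_q$, and set $R=\sum_q3\eta_q\,g_q^2/g^2$, where $g_q^2$ is defined like $g^2$. We claim that *for every plan, every set of observables and every $\epsilon<1$,*

$$
v\le v_{\rm scan}\equiv\frac{1+R/3}{8(1-\epsilon)^4}.\tag{3}
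$$

To see this, accompany $\delta\epsilon=1$ by the common rescaling $\delta c_{ij}=-\frac34p\,c_{ij}$. Since $\int y^2dz=\int z^2dz=\frac13$, Eq. (1) gives

$$
v\le 2\Big(1+\frac R3\Big)\max_x\ \frac{x}{(1-\epsilon x)^2}\Big(\frac{x}{1-\epsilon x}-\frac{3p}{4}\Big)^2 .
$$

Put $h=(1-\epsilon)x/(1-\epsilon x)\in[0,1]$. The first factor under the maximum is at most $p^2h$, and the second equals $p^2(h-\frac34)^2$. The maximum of $h(h-\frac34)^2$ on $[0,1]$ is $\frac1{16}$, which proves Eq. (3).

### The best plan

Now allow any channels, including those with $t$-channel exchange, and any detector. We require only that the cuts, efficiencies, polarizations and sharing between collision modes be the same at each energy. We work at leading order in $\epsilon$ and neglect $M_Z$. The SM amplitudes $A$ are then independent of $x$, so the information in a run is $Nx^{k-1}d\xi\,\|\delta A\|^2$, with one quadratic form $\|\cdot\|^2$ for all $x$.

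The variation is $\delta A=x(x\mathbf b-\mathbf a)$. Here $\mathbf b$ has components $c_{ij}b$, and $\mathbf a$ ranges over the linear space generated by shifts of the couplings. Split $\mathbf b$ into parts parallel and orthogonal to that space, and define

$$
W=\|\mathbf b_\parallel\|^2,\qquad V=\|\mathbf b_\perp\|^2,\qquad B=V+W,\qquad \rho=V/B .
$$

With $m_n=\int x^{n+k}d\xi$, the minimum over $\mathbf a$ lies at $\mathbf a=\lambda\mathbf b_\parallel$ with $\lambda=m_2/m_1$. Hence

$$
\frac JN=Vm_3+W\Big(m_3-\frac{m_2^2}{m_1}\Big)=\min_\lambda\int f_\lambda\,d\xi,\qquad f_\lambda(x)=x^{1+k}\big[Vx^2+W(x-\lambda)^2\big].\tag{4}
$$

A single run at the top energy gives $J=NV$. The model and the detector affect the choice of plan only through $\rho$.

We maximize Eq. (4) with the equivalence argument of optimal design theory [12]. (Run plans for other measurements have been optimized in Refs. [13].) A best plan exists because $J$ is continuous on the compact set of plans. Moving a small fraction of the time to a point $x$ changes $J/N$ at the rate $f_\lambda(x)-\int f_\lambda\,d\xi$. A best plan must therefore be supported on the global maxima of its own $f_\lambda$. This condition is also sufficient, since every plan obeys $J\le N\max f_\lambda$ for every $\lambda$. Three results follow.

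**(a) Two energies always suffice.** The derivative $f_\lambda'$ is $x^k$ times a quadratic. So $f_\lambda$ has at most one interior maximum in addition to the endpoint $x=1$.

**(b) One energy is optimal when $\rho$ is large enough.** The single run has $\lambda=1$. It is optimal if and only if

$$
x^{1+k}(1-x)^2\,W\le(1-x^{3+k})\,V\qquad\text{for all }x\in[0,1].
$$

This condition becomes weaker as $\rho$ or $k$ increases. For $k=0$ it says that $V/W$ is at least the maximum of $x(1-x)/(1+x+x^2)$. That maximum is $2/\sqrt3-1$, reached at $x=(\sqrt3-1)/2$. Thus at fixed total luminosity a single energy is optimal exactly when

$$
\rho\ge\rho_*=1-\frac{\sqrt3}{2}\simeq0.134 .\tag{5}
$$

For $k=\frac12$ it suffices that $\rho\ge\frac1{11}$. At that value the condition reads $x^{3/2}(11x^2-20x+10)\le1$, and the interior maximum of the left side is 0.976, at $x=0.470$. For $k=1$ it suffices that $\rho\ge\frac1{15}$, since the interior maximum of $x^2(15x^2-28x+14)$ is 0.949, at $x=0.547$.

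**(c) Below threshold the best plan for $k=0$ is explicit.** For $\rho<\rho_*$, place a fraction $\phi$ of the luminosity at $x_0\in[\frac14,\frac{\sqrt3-1}2)$ and the rest at $x=1$, where

$$
\rho=\frac{4x_0-1}{4x_0(2+x_0)},\qquad \phi=\frac{1-2x_0-2x_0^2}{(1-x_0)^2},\qquad J=NBx_0^2 .\tag{6}
$$

Substitution shows that this plan has $\lambda=2x_0(2+x_0)/(1+2x_0)$ and $f_\lambda=B[x_0^2-(1-x)(x-x_0)^2]$. The maxima of this function are at $x_0$ and 1, as required.

In annihilation channels $\mathbf b$ is itself a rescaling of the couplings, so $\rho=0$. This is the degeneracy noted in Ref. [2]. Equation (6) then places *two thirds of the luminosity at half the top energy*. It gives $J/NB=0.0625$, and attains Eq. (3) as $\epsilon\to0$ for a perfect detector.

For comparison, the three-point plan of Ref. [3] has 70, 100 and 150 fb$^{-1}$ at 0.5, 0.75 and 1 TeV, for which Eq. (4) gives $J/NB=0.0445$. The two-point and six-point plans tried there give 0.0395 and 0.0360. This ordering agrees with the finding that only the three-point fit succeeded. The two-point plan, with 100 and 220 fb$^{-1}$ at 0.5 and 1 TeV, had the best energies but nearly the reverse of the best sharing.

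## 4 Mass and Coupling Determinations

Annihilation probes the $Z'$ propagator at $q^2=s$, while Bhabha and Møller scattering at the same energy probe it at $-s<q^2<0$. This provides a range of $q^2$ without the loss of sensitivity that comes from lowering the energy. We consider two single-energy programs: $e^+e^-$ alone, and a *mixed* program with half the luminosity in $e^-e^-$. The lower bounds on $v$ use lepton final states only and let $c_{LL}$, $c_{RR}$ and $c_{LR}$ vary independently. Adding quarks, or imposing $c_{LR}^2=c_{LL}c_{RR}$, can only increase $v$.

### Perfect detector, to all orders

For a perfect detector, arbitrary couplings and any $\epsilon<1$, the gain over the leptonic bound (3) with $R=0$ satisfies

$$
\frac{v_{e^+e^-}}{v_{\rm scan}}\ge\frac{25}{9}\,\frac{(1-\epsilon)^2}{(1+7\epsilon/25)^4},\qquad\quad \frac{v_{\rm mixed}}{v_{\rm scan}}\ge\frac{9\,(1-\epsilon)^2}{(1+2\epsilon/3)^4}.\tag{7}
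$$

Both exceed one for all $M\ge2\sqrt s$. The second is 9 for a very heavy $Z'$, 5.3 at $M=3\sqrt s$ and 2.7 at $M=2\sqrt s$. No approximation in $M_Z$ or the weak mixing angle is involved.

To derive Eq. (7), use equality in Eq. (1) together with $(c_{LL}^2+c_{RR}^2)/2=(2-r^2)c^2$ and $c_{LR}=rc$. This gives

$$
v\ge(2-r^2)\Delta_+^2+r^2\Delta_\times^2\ge2\min(\Delta_+^2,\Delta_\times^2),
$$

where $\Delta$ is the $L^2$ distance of $b$ from the line spanned by $a$ in the given sector of Table 1. For any $w$ orthogonal to $a$ we have $\Delta\ge|\langle w,b-pa\rangle|/\|w\|$. The $s$-channel terms cancel in $b-pa$, and the others follow from

$$
\partial_\epsilon\tau-p\tau=-p(1+z)\tau^2 .
$$

In each case below, $\kappa>0$ is fixed by $\langle w,a\rangle=0$. The last step is always Jensen's inequality for the convex function $\tau^2(z)$.

(*i*) *Sector $+$, $e^+e^-$.* Take $w=y$ for Bhabha scattering and $w=-\kappa y$ for muon and tau pairs. Then $\frac23\kappa p=\int y^2(p+\tau)\,dz$, so $\kappa\le1$ and $\|w\|^2\le1$. Hence

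$$
\Delta_+\ge p\int y^2(1+z)\tau^2dz\ge\frac{5p}{12}\Big(1+\frac{7\epsilon}{25}\Big)^{-2}.
$$

(*ii*) *Sector $\times$, $e^+e^-$.* Take $w=1$ for the $t$-channel amplitude and $w=-\kappa z$ for the three $s$-channel amplitudes. Then $\kappa p=\int\tau\,dz$, so $\|w\|^2\le2$. Hence

$$
\sqrt2\,\Delta_\times\ge p\int(1+z)\tau^2dz\ge\frac{3p}{2}\Big(1+\frac{5\epsilon}9\Big)^{-2}.
$$

The mixed program retains at least half of this $\Delta_\times^2$.

(*iii*) *Sector $+$, mixed.* Take $w=1$ for Møller scattering, $w=-2\kappa y$ for Bhabha scattering and $w=-\kappa y$ for muon and tau pairs. Then $\int\tau\,dz=\kappa\,[\frac43p+2\int y^2\tau\,dz]$. Since $y^2$ and $\tau$ both decrease with $z$, we have $\int y^2\tau\,dz\ge\frac13\int\tau\,dz$. Therefore $\kappa\le\frac12$ and $\|w\|^2=\frac12+2\kappa^2\le1$. Allowing for the halved luminosity in each mode,

$$
\sqrt2\,\Delta_+\ge p\int(1-y^2)(1+z)\tau^2dz\ge\frac{13p}{12}\Big(1+\frac{43\epsilon}{65}\Big)^{-2}.
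$$

Dividing $2\min(\Delta_+^2,\Delta_\times^2)$ by $v_{\rm scan}=p^4/8$ yields Eq. (7).

### Practical observables

Much of this gain survives when no final helicity is measured. Take one electron beam with polarization $\pm P$, leave the other beam unpolarized, and require $|\cos\theta|<0.98$, that is, $0.01<z<0.99$. We work at leading order in $\epsilon$ and neglect $M_Z$. We also set $\sin^2\theta_W=\frac14$, which is close to its running value at a few TeV.

The SM then has $G_{LL}=G_{RR}=2G_{LR}$, and its leptonic rates are independent of $P$. The $Z'$ shifts them through $c_{LR}$ and $c\mp Pc_-$, where $c_-=(c_{LL}-c_{RR})/2$ and $c_-^2=(1-r^2)c^2$.

In the spirit of optimal observables [14], we use sums $\sum_{\rm events}\omega(z)$ over the forward (F, $z<\frac12$) or backward (B) hemisphere. Møller events are folded into the forward hemisphere. With the SM amplitudes $A_0$ in units of $G_{LR}$, define

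$$
d=\int\omega^2\sum A_0^2,\qquad n=\int\omega\sum A_0^2,\qquad \alpha_\sigma=\int\omega\sum_\sigma A_0\,a,\qquad \beta_\sigma=\int\omega\sum_\sigma A_0\,b .
$$

The sums run over the lines of Table 1 for the process, restricted where indicated to the sector $\sigma=+,\times$. Here $d$ measures the variance of the observable, and $\alpha$ and $\beta$ measure its shifts. The integrands are as follows; that of $n$ is the $d$ entry divided by $\omega$.

| Process | $\omega$ | $d$ | $\alpha_+$ | $\alpha_\times$ | $\beta_+$ | $\beta_\times$ |
|---|---|---|---|---|---|---|
| Bhabha | $z$ | $4y^4+z^4+1$ | $-4y^3$ | $z^3-1$ | $-2y^4$ | $z^3+z$ |
| muon + tau | $1$ | $8y^2+2z^2$ | $4y^2$ | $2z^2$ | $4y^2$ | $2z^2$ |
| Møller | $zy$ | $4+y^4+z^4$ | $4$ | $y^3+z^3$ | $-2$ | $-zy(y^2+z^2)$ |

The integrals are elementary and are collected in Table 2.

**Table 2.** The five event sums, and two further sums (primed) used when the luminosity is unknown. These have weight $1-(n/d)\,\omega$, with $n$, $d$ and $\omega$ taken from the corresponding unprimed row. All seven sums are uncorrelated.

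| Sum | $d$ | $\alpha_+$ | $\alpha_\times$ | $\beta_+$ | $\beta_\times$ | $n$ |
|---|---|---|---|---|---|---|
| Bhabha F | 1.23204 | −0.89810 | −0.47438 | −0.36790 | 0.14058 | 14.1304 |
| Bhabha B | 0.69895 | −0.06250 | −0.26548 | −0.01250 | 0.58957 | 0.9510 |
| muon + tau F | 2.33746 | 1.12707 | 0.08333 | 1.12707 | 0.08333 | 2.3375 |
| muon + tau B | 0.89686 | 0.16667 | 0.56353 | 0.16667 | 0.56353 | 0.8969 |
| Møller | 2.15020 | 1.96000 | 0.24015 | −0.98000 | −0.04995 | 21.1822 |
| Bhabha F′ | 275.314 | −0.8005 | 1.5703 | −0.8819 | −1.0806 | 275.314 |
| Møller′ | 314.829 | −0.9280 | 0.7593 | 0.4640 | 0.1686 | 314.829 |

Each sum contributes $N(\text{shift})^2/d$ to the information. Averaging over the sign of $P$ separates the parity-even and parity-odd parts, so that

$$
v\ge\min_{\lambda_+,\lambda_\times}\sum\frac{(\beta_++r\beta_\times-\lambda_+\alpha_+-\lambda_\times\alpha_\times)^2}{d}+P^2(1-r^2)\min_{\lambda_-}\sum\frac{(\beta_+-\lambda_-\alpha_+)^2}{d}.\tag{8}
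$$

For $e^+e^-$ we use the first four rows. The minimum is at $\lambda_+=0.742-0.090r$, $\lambda_\times=-0.141+0.195r$ and $\lambda_-=0.683$.

For the mixed program we use the first five rows, with an overall factor $\frac12$. The minimum is at $\lambda_+=-0.113-0.062r$, $\lambda_\times=0.396+0.178r$ and $\lambda_-=-0.016$.

Rounding so as to preserve the inequalities for $|r|\le1$, we obtain

$$
\begin{aligned}
v_{e^+e^-}&\ge0.099+0.222r+0.853r^2+0.107P^2(1-r^2),\\
v_{\rm mixed}&\ge0.526+0.080r+0.427r^2+0.565P^2(1-r^2).
\end{aligned}\tag{9}
$$

These are to be compared with $v_{\rm scan}=0.125$, the best that a leptonic annihilation scan can do with a perfect detector. At $P=0.8$ the first bound ranges from 0.151 to 1.174, a gain of 1.2 to 9.3. The second is at least 0.863 for every $r$, so that

$$
\boxed{\;v_{\rm mixed}\ge6.9\,v_{\rm scan}\quad\text{for all lepton couplings.}\;}\tag{10}
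$$

The errors on the mass and the couplings are thus smaller by a factor of at least 2.6. Relative to the three-point plan of Refs. [2,3], again with leptons and a perfect detector, the gain in $v$ is at least 9.6.

The result does not depend on a luminosity measurement. Give each collision mode a free normalization, common to both signs of $P$. This adds a term $-\mu n$ inside the first square of Eq. (8), with one $\mu$ per mode, and we now include the primed rows in that sum. The minima move to $(\lambda_+,\lambda_\times)=(0.813-0.034r,\,-0.152+0.167r)$ for $e^+e^-$ and $(0.010-0.041r,\,0.312+0.171r)$ for the mixed program. They give

$$
\begin{aligned}
v_{e^+e^-}&\ge0.074+0.192r+0.851r^2+0.107P^2(1-r^2),\\
v_{\rm mixed}&\ge0.437+0.104r+0.426r^2+0.565P^2(1-r^2).
\end{aligned}\tag{11}
$$

The factor 6.9 in Eq. (10) falls only to 6.0.

### Scans that include the $t$-channel

It remains to ask whether a scan would do better still if it also used these processes. By Section 3 this is decided by $\rho=vc^2/B$, so we need an upper bound on $B$. In $e^+e^-$, the integrals of $b^2$ in Table 1 sum over the leptons to $\frac{13}{15}$ in sector $+$ and $\frac43$ in sector $\times$. In $e^-e^-$ they are $\frac12$ and $\frac1{30}$. Therefore

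$$
\frac{B_{e^+e^-}}{c^2}\le\frac{13}{15}\big[1+P^2(1-r^2)\big]+\frac43r^2+\frac{2R}3,\qquad\quad \frac{B_{\rm mixed}}{c^2}\le\frac{41}{30}+\frac R3 .\tag{12}
$$

The second bound is Eq. (1). The first follows from the same Cauchy–Schwarz step applied to the spin-summed lepton rates, which depend only on $c\mp Pc_-$ and $c_{LR}$. Both hold for any finer angular binning, up to an unbinned fit.

For the mixed program, Eqs. (9) and (11) give $v\ge0.43$ for all $r$ and $P$. Hence $\rho>\rho_*$ whenever $R\le5$. *No distribution of this program over several energies improves on the single run*, even at fixed total luminosity.

For lepton final states in $e^+e^-$ alone, Eqs. (9) and (12) give

$$
v-\frac{B}{11c^2}\ge0.0202+0.222r+0.731r^2>0 .
$$

Thus $\rho>\frac1{11}$ for all couplings and all $P$. One energy is therefore optimal at both linear and muon colliders. (For the latter, exchange $e\leftrightarrow\mu$ and set $P=0$.) At fixed total luminosity, Eq. (6) with $\rho=\frac1{11}$ has $x_0=0.317$, so the single run still delivers more than 90% of the optimum.

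Table 3 includes $b$ quarks with the 50% tagging efficiency of Ref. [3].

**Table 3.** Lower bounds on the gain from Eq. (9) at $P=0.8$. The reference scan has a perfect detector and uses leptons and $b$ quarks. The last column follows from Eq. (12) and includes the $b$ quarks.

| Model | $r$ | $R$ | $v_{\rm scan}$ | Gain, $e^+e^-$ | Gain, mixed | $\rho_{e^+e^-}\ge$ |
|---|---|---|---|---|---|---|
| $\chi$ | 0.6 | 3/2 | 0.188 | 3.1 | 5.1 | 0.21 |
| $\psi$ | −1 | 3/2 | 0.188 | 3.8 | 4.6 | 0.22 |
| $\eta$ | 0.8 | 3/2 | 0.188 | 4.5 | 5.2 | 0.29 |
| $I$ | 0 | 3/2 | 0.188 | 0.89 | 4.7 | 0.06 |
| SSM | −1 | 13/6 | 0.215 | 3.3 | 4.0 | 0.20 |
| LRM | −1 | 25/6 | 0.299 | 2.4 | 2.9 | 0.14 |

In five of the six models $e^+e^-$ alone satisfies Eq. (5). For the purely left-handed lepton coupling of model $I$, our bounds establish a gain only with the $e^-e^-$ mode. If the quark couplings dominate strongly, $R$ is large and $\rho$ is small. A scan is then still the right choice, and at fixed total luminosity Eq. (6) gives the best one.

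## 5 Summary and Outlook

The single-energy degeneracy between the mass and couplings of a $Z'$ is a property of the annihilation channels only. A scan of those channels cannot exceed Eq. (3), whereas one run at the top energy with $t$-channel exchange does so, by the factors in Eqs. (7), (9) and (10). At leading order the best plan never needs more than two energies, and for lepton final states at linear and muon colliders it needs only one. The $e^-e^-$ mode makes the gain large for all lepton couplings. If that mode delivers only half the luminosity per unit time, two thirds of the gain in Eq. (10) remains at equal running time.

The improvement is mainly in precision. By Eq. (2), the largest mass that can be measured to a given accuracy grows only as $(v\mathcal Ls^3)^{1/8}$, so a factor of 6.9 in $v$ extends it by 27%.

Our statements concern asymptotic statistical errors at Born level. Equations (3) and (7) hold to all orders in $s/M^2$. The run-plan results and Eqs. (9)–(12) are leading order, and Eq. (7) indicates how the advantage shrinks toward the pole. The overall normalization is the only systematic effect we have treated. Initial-state radiation, beamstrahlung, electroweak corrections and relative lepton efficiencies must be included before these bounds can be turned into projections for a particular detector.
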